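\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathscr D}
\newcommand{\cE}{\mathscr E}
\newcommand{\cO}{\mathscr O}
\newcommand{\fF}{\mathfrak F}
\newcommand{\OL}{{\rm OL}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Two-sided estimates for functions of perturbed tuples]{Two-sided estimates for functions of perturbed $n$-tuples of commuting self-adjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a continuous function on a compact subset of $\R^n$. Let $\Omega_f(\delta)$ be the supremum of $\|f(A)-f(B)\|$ over $n$-tuples $A$, $B$ of commuting self-adjoint operators with spectra in this set and with $\|A_j-B_j\|\le\delta$. We determine $\Omega_f(\delta)$ for every individual $f$ and every $n$, up to a power of $\log\log(1/\delta)$. The answer is a real-variable functional, defined by weighted least squares along chains of dyadic cubes. For Lipschitz functions, the general estimates known before left a gap of order $\log(1/\delta)$.

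We deduce a necessary condition and a sufficient condition for operator Lipschitzness on $\R^n$ that differ only by such a power. We also show that every convex Lipschitz function on $\R^n$ satisfies $\Omega_f(\delta)\le C\delta(\log\log(1/\delta))^{14}$ on bounded sets.
\end{abstract}

\maketitle

\begin{center}{\Large Contents}\end{center}
\begin{enumerate}
\item[1.] Introduction \dotfill\pageref{In}
\item[2.] Preliminaries \dotfill\pageref{Pr}
\item[3.] A chaining functional \dotfill\pageref{Ch}
\item[4.] The lower estimate \dotfill\pageref{Lo}
\item[5.] A linear filter \dotfill\pageref{Fi}
\item[6.] The upper estimate \dotfill\pageref{Up}
\item[7.] Operator moduli of continuity and operator Lipschitzness \dotfill\pageref{Mo}
\item[8.] Convex functions \dotfill\pageref{Co}
\item[] References \dotfill\pageref{Re}
\end{enumerate}

\section{\bf Introduction}\label{In}

The papers \cite{AP1}, \cite{APPS} and \cite{NP} estimate $\|f(A)-f(B)\|$ from above when $f$ ranges over a given smoothness class. Here we estimate this quantity from both sides for an individual function $f$ of any number of variables.

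Let $f$ be continuous on a closed set $\fF\subset\R^n$. Its {\it operator modulus of continuity} is
$$
\Omega_f(\delta)=\sup\big\{\|f(A)-f(B)\|:\ \max_j\|A_j-B_j\|\le\delta\big\},
$$
where $A=(A_1,\dots,A_n)$ and $B=(B_1,\dots,B_n)$ are $n$-tuples of commuting self-adjoint operators with joint spectra in $\fF$. The function $f$ is {\it operator Lipschitz} if $\|f\|_{\OL(\fF)}=\sup_\delta\Omega_f(\delta)/\delta$ is finite.

Farforovskaya \cite{F} found a Lipschitz function on $\R$ that is not operator Lipschitz, and Kato \cite{Ka} showed that $|x|$ is such a function. Peller \cite{Pe} obtained necessary conditions and sufficient conditions in terms of Besov classes; see also \cite{ABF} and the survey \cite{AP4}. The sufficient condition $f\in B^1_{\infty,1}$ was extended to $n=2$ in \cite{APPS}, and to all $n$ by Nazarov and Peller \cite{NP}. In the Schatten classes $\boldsymbol S_p$, $1<p<\infty$, the Lipschitz condition alone is enough \cite{PS}, \cite{KPSS}. The weak type problem mentioned in \cite[\S\,5]{NP} has also been solved \cite{CPSZ}, \cite{CSZ}.

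In the operator norm, the answer depends on the fine structure of $f$. Let $f$ be a Lipschitz function on the unit cube, and let $\delta=2^{-N}$. By \cite[Theorem 6.3]{NP}, the ratio $\Omega_f(\delta)/\delta$ is $O(N)$. It is bounded for $f\in B^1_{\infty,1}$. Aleksandrov and Peller \cite{AP2} proved that it has order $\log N$ for the absolute value, and that it can be as large as a multiple of $\sqrt N$. They also obtained good estimates for concave functions of one variable.

There is an exact criterion in terms of Schur multipliers (Lemma \ref{rep} below), but it asks for a factorization through Hilbert space. For $n\ge2$ there is a further difficulty: the multipliers are not determined by $f$, and the obvious choice can fail \cite[\S\,3]{NP}. Moreover, operator Lipschitz functions of two variables need not be differentiable \cite{AP3}.

We attach to a function $f$ on a $2^{-N}$-separated set $E\subset[0,1]^n$ a number $\Gamma(f,E)$. Its definition involves only the values of $f$, dyadic cubes, and vectors in $\R^n$. The {\it main estimate} of the paper is Theorem \ref{main}:
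$$
C_n^{-1}(\log N)^{-2}\,\Gamma(f,E)\le\|f\|_{\OL(E)}\le C_n(\log N)^{12}\,\Gamma(f,E).
$$
It determines $\Omega_f(2^{-N})$, for every continuous $f$, up to a power of $\log N$. We know of no earlier two-sided real-variable estimate of this kind for $n\ge2$.

The theorem falls short of an exact description of operator Lipschitz functions. For the functional $\Gamma$ some power of $\log N$ is unavoidable (see \S\,\ref{Ch}), and we have not tried to optimize the exponents.

Notation and standard facts are in \S\,\ref{Pr}. In \S\,\ref{Ch} we define $\Gamma$ and state the main theorem. The definition is modelled on Talagrand's generic chaining \cite{T}.

The lower estimate is proved in \S\,\ref{Lo}. We turn Schur multipliers into a family of capacities depending on a parameter $\xi\in\R^n$, and average their derivatives in $\xi$. The averaging is borrowed from the use of the Steiner point in convex body chasing \cite{AGGT}, \cite{S}.

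The upper estimate occupies \S\S\,\ref{Fi} and \ref{Up}. We run a Kalman filter \cite{Kal} through the dyadic scales, using random lattices as in \cite{NTV}. The errors of the filter are controlled by a self-improving operator inequality.

In \S\,\ref{Mo} we pass to operator moduli of continuity and to conditions for operator Lipschitzness. Finally, in \S\,\ref{Co} we estimate $\Gamma$ for convex functions. This extends the $\log\log$ inequality of \cite{AP2}, with a larger power, to all convex Lipschitz functions on $\R^n$.

\section{\bf Preliminaries}\label{Pr}

{\bf 2.1. Notation.} All functions $f$ are real; a complex function is handled through its real and imaginary parts. We write $|x|$ for the Euclidean norm and $|x|_\infty$ for the maximum norm. For a matrix $P\ge0$ we put $|\zeta|_P^2=P\zeta\cdot\zeta$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $n$.

Throughout, $N\ge3$ is an integer and
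$$
\ell=\log N,\qquad L=\lceil2\log_2(40nN)\rceil,\qquad M=\lceil C_n\ell^2\rceil,
$$
where $C_n$ is sufficiently large. We shall twice use the following obvious fact:
\begin{equation}\label{pig}
\text{if }\ 1/N\le G_1\le G_2\le\cdots\lesssim N,\ \text{ then }\ G_{i+1}\le2G_i\ \text{ for some }\ i\lesssim\ell.
\end{equation}

\medskip

{\bf 2.2. Commutators and Schur multipliers.} The norm $\|f\|_{\OL(\fF)}$ is also the best constant in the inequality
\begin{equation}\label{comm}
\|[f(A),X]\|\le{\rm const}\,\max_j\|[A_j,X]\|,
\end{equation}
and it suffices to test self-adjoint $X$. Indeed, for self-adjoint $X$ take $B=e^{{\rm i}tX}Ae^{-{\rm i}tX}$ and let $t\to0$. For general $X$ use $A\oplus A$ and $\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$. Conversely, apply \eqref{comm} to $A\oplus B$ and the flip. Compare \cite[\S\,3]{AP3}.

The next lemma is known for $n\le2$, see \cite{AP4}.

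\begin{lem}\label{rep}
Let $E\subset\R^n$ be finite and $\|f\|_{\OL(E)}\le1$. Then there is a symmetric function $\Psi=(\Psi_1,\dots,\Psi_n):E\times E\to\R^n$ such that
\begin{equation}\label{pred}
f(x)-f(y)=(x-y)\cdot\Psi(x,y)
\end{equation}
and $\Psi_j(x,y)=\langle u_j(x),v_j(y)\rangle$, where $u_j(x)$ and $v_j(y)$ lie in the unit ball of a Hilbert space.
\end{lem}

\Pf Let $A_j$ be multiplication by $x_j$ on $\ell^2(E)$, and let $\mathcal M$ be the algebra of $E\times E$ matrices. By \eqref{comm}, the map $([A_j,X])_{j\le n}\mapsto[f(A),X]$ is a complete contraction on a subspace of $\mathcal M\oplus\dots\oplus\mathcal M$. By Wittstock's theorem \cite[Ch.~8]{Pa}, it extends to a complete contraction $\Phi$ on the whole direct sum.

Average $U^*\Phi(U\,\cdot\,V)V^*$ over diagonal unitaries $U$ and $V$. The result is an extension of the form $(T_j)\mapsto\sum_j\Psi_j\star T_j$, where $\star$ is the entrywise product and the $\Psi_j$ are contractive Schur multipliers. Testing on matrix units gives \eqref{pred}. Take real parts and symmetrize. It remains to recall that every contractive Schur multiplier has the stated factorization \cite[Ch.~8]{Pa}. \bl

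\medskip

Fix a real even smooth function $\chi$ such that $\chi(t)=1$ for $|t|_\infty\le1/8$ and $\chi(t)=0$ for $|t|_\infty\ge1/4$. Write $\chi(t)=\int e^{{\rm i}\xi\cdot t}\rho(\xi)\,d\xi$ and put
$$
\chi_k\star X=\int e^{{\rm i}2^k\xi\cdot A}Xe^{-{\rm i}2^k\xi\cdot A}\rho(\xi)\,d\xi .
$$
If $A$ has finite spectrum, this multiplies the $(x,y)$ block of $X$ by $\chi(2^k(x-y))$. Since $\rho$ is a Schwartz function with integral 1,
\begin{equation}\label{sm}
\begin{gathered}
\|\chi_k\star X\|\lesssim\|X\|,\qquad\|[A_j,\chi_k\star X]\|\lesssim2^{-k}\|X\|,\\
\|X-\chi_k\star X\|\lesssim2^k\max_j\|[A_j,X]\|.
\end{gathered}
\end{equation}
We also use the fact that triangular truncation of $m\times m$ operator matrices has norm $O(\log(m+1))$, see \cite{KP}.

\medskip

{\bf 2.3. Least squares.} Let $\mathcal A$ be a linear surjection between Euclidean spaces and $\Sigma=\mathcal A\mathcal A^*$. Then
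\begin{equation}\label{ls}
\min\{|g|^2:\ \mathcal Ag=s\}=\Sigma^{-1}s\cdot s=\max_{\lambda\ne0}\frac{(\lambda\cdot s)^2}{|\mathcal A^*\lambda|^2}.
\end{equation}
Let $\mathbf b$ and $\mathbf s$ be jointly Gaussian vectors. Suppose that $\Sigma={\rm Cov}(\mathbf s)$ is invertible, and let $D={\rm Cov}(\mathbf b,\mathbf s)$. Conditioning on $\mathbf s=\mathbb E\mathbf s+r$ adds $D\Sigma^{-1}r$ to the mean of $\mathbf b$ and subtracts $D\Sigma^{-1}D^*$ from its covariance. We call $\Sigma^{-1}r\cdot r$ the {\it cost} of this observation. Costs of successive conditionings add up, because the densities multiply.

\section{\bf A chaining functional}\label{Ch}

Until \S\,\ref{Mo}, $E$ is a nonempty subset of $[0,1]^n$ such that $|x-y|_\infty\ge2^{-N}$ for distinct $x,y\in E$.

For a half-open dyadic cube $Q$, let $2Q$ and $3Q$ be its closed concentric dilates, and put $Q^*=E\cap3Q$. For $0\le k\le N$, let $\cD_k$ be the set of dyadic cubes of side $2^{-k}$ with $Q^*\ne\varnothing$. We put
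$$
\cD_k(x)=\{Q\in\cD_k:\ x\in Q^*\},\qquad\cD(x)=\bigcup_{k=0}^N\cD_k(x).
$$
The set $\cD_k(x)$ has at most $4^n$ elements. The letter $k$ always denotes the generation of the cube $Q$ under discussion.

\medskip

{\bf Definition.} A {\it marking} assigns to each $Q\in\bigcup_k\cD_k$ a point $z_Q\in Q^*$ and a weight $w_Q>0$. Given a marking, put
$$
e_Q(x)=2^k(x-z_Q),\qquad s_Q(x)=2^k\big(f(x)-f(z_Q)\big),
$$
and define the {\it energy} of a point $x\in E$ by
$$
\cE(x)=\min_{b_0,\dots,b_N\in\R^n}\ \sum_{k=0}^N\ \sum_{Q\in\cD_k(x)}\frac{|b_k-b_{k-1}|^2+|s_Q(x)-b_k\cdot e_Q(x)|^2}{w_Q},\qquad b_{-1}=0.
$$
The {\it chaining functional} is the following infimum over all markings:
$$
\Gamma(f,E)=\inf\Big(\max_{x\in E}\sum_{Q\in\cD(x)}w_Q\Big)^{1/2}\Big(\max_{x\in E}\cE(x)\Big)^{1/2}.
$$

Thus $b_k$ is a substitute for the gradient of $f$ at $x$ on the scale $2^{-k}$. It may depend on $x$, and it is tested only in the directions of the nearby marked points.

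\begin{thm}\label{main}
For every real function $f$ on $E$,
$$
(\log N)^{-2}\,\Gamma(f,E)\lesssim\|f\|_{\OL(E)}\lesssim(\log N)^{12}\,\Gamma(f,E).
$$
\end{thm}

Let us first compare $\Gamma$ with the Lipschitz seminorm.

\begin{lem}\label{lip}
$\|f\|_{\Lip(E)}\lesssim\Gamma(f,E)\lesssim N\|f\|_{\Lip(E)}$.
\end{lem}

\Pf For the right inequality take $w_Q=1$ and $b_k=0$. If $\Gamma<1$, there is a marking with $\sum_{\cD(x)}w_Q\le1$ and $\cE(x)\le1$ for all $x$. By the Cauchy--Schwarz inequality the optimal vectors satisfy $|b_k|\le1$, and so $|s_Q|\lesssim1$ on $Q^*$. If $2^{-k-1}<|x-y|_\infty\le2^{-k}$, then $x$ and $y$ lie in a common $Q^*$ with $Q\in\cD_k$. Hence $|f(x)-f(y)|\lesssim2^{-k}$. \bl

\medskip

{\bf Remark.} Let $n=1$, $E=2^{-N}\Z\cap[0,1]$ and $f(x)=|x-\frac12|$. Put $z_Q=\frac12$ whenever $\frac12\in Q^*$. Let $w_Q=1$ for $k=0$ and $w_Q=1/N$ for $k>0$. The choice $b_k={\rm sign}(x-\frac12)$ shows that $\Gamma\lesssim1$. On the other hand, $\|f\|_{\OL(E)}$ has order $\log N$, by \cite{AP2} and \eqref{net} below. So a logarithmic factor is needed in Theorem \ref{main}.

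\section{\bf The lower estimate}\label{Lo}

In this section we assume that $\|f\|_{\OL(E)}\le1$ and prove that $\Gamma(f,E)\lesssim M$. For $j\in\Z$ put $S_j(x)=\{y\in E:|y-x|_\infty\le2^{-j}\}$.

Take $\Psi$, $u_j$, $v_j$ from Lemma \ref{rep}. For real signed measures $\nu$, $\nu'$ on $E$, put $\Psi(\nu,\nu')=\iint\Psi\,d\nu\,d\nu'$ and
$$
\|\nu\|_0^2=\sum_{j=1}^n\Big(\Big\|\int u_j\,d\nu\Big\|^2+\Big\|\int v_j\,d\nu\Big\|^2\Big)+\nu(E)^2+\sum_{x\in E}\nu(\{x\})^2 .
$$
Then $|\Psi(\nu,\nu')|\le\|\nu\|_0\|\nu'\|_0$. Fix points $y_Q\in Q^*$ and define a larger Hilbert norm by
$$
\|\nu\|_*^2=\|\nu\|_0^2+\frac1N\sum_{k=0}^N\sum_{Q\in\cD_k}\sum_g4^k\big\|(g-g(y_Q))\mathbf 1_{Q^*}\nu\big\|_0^2,
$$
where $g$ runs over $f$ and the $n$ coordinate functions. Unit point masses have norm $O(1)$.

\begin{lem}\label{chord}
Let $k\ge0$. Suppose that $\nu$ and $\nu'$ have mass $1$, are carried by $S_{k+L}(x)$ and $S_{k+L}(z)$ respectively, and satisfy $\|\nu\|_*+\|\nu'\|_*\lesssim1$. Then
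$$
2^k\big|f(x)-f(z)-(x-z)\cdot\Psi(\nu,\nu')\big|\lesssim1/N.
$$
\end{lem}

\Pf We have $\|(g-g(x))\nu\|_0\lesssim\sqrt N\,2^{-k-L}$. Indeed, if $k+L\le N$, use the term of $\|\nu\|_*$ that corresponds to the cube of generation $k+L$ containing $x$. Otherwise $\nu$ is the point mass at $x$. The same bound holds for $\nu'$ and $z$. Now integrate \eqref{pred} against $\nu\otimes\nu'$, and replace each $g\nu$ by $g(x)\nu$ and each $g\nu'$ by $g(z)\nu'$. \bl

\medskip

For $|\xi|\le1/2$ put $K_\xi(\nu,\nu')=\langle\nu,\nu'\rangle_*+\xi\cdot\Psi(\nu,\nu')$. This is an inner product, and $K_\xi(\nu,\nu)\asymp\|\nu\|_*^2$. For a nonempty set $S\subset E$ define the inverse capacity
$$
B_S(\xi)=\min\{K_\xi(\nu,\nu):\ \nu\text{ is a signed measure on }S,\ \nu(S)=1\},
$$
and let $\nu_S=\nu_S(\xi)$ be the minimizer. The function $B_S$ is smooth and concave, and $0\le B_S\lesssim1$. The measure $\nu_S$ is $K_\xi$-orthogonal to all measures of mass zero on $S$. Therefore
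\begin{equation}\label{pyth}
\|\nu_{S'}-\nu_S\|_*^2\asymp B_{S'}-B_S,\qquad S'\subset S.
\end{equation}

Write a competitor for $B_S(\xi+t\zeta)$ as $\nu_S+\mu$, with $\mu$ of mass zero on $S$. Its energy equals
$$
B_S(\xi)+t\zeta\cdot\Psi(\nu_S,\nu_S)+2t\zeta\cdot\Psi(\mu,\nu_S)+K_{\xi+t\zeta}(\mu,\mu).
$$
Minimizing in $\mu$ and expanding in $t$, we find that
\begin{equation}\label{der}
\nabla B_S=\Psi(\nu_S,\nu_S),\qquad
|\zeta|_\xi^2:=-\partial_\zeta^2B_S(\xi)=2\sup_\mu\frac{(\zeta\cdot\Psi(\mu,\nu_S))^2}{K_\xi(\mu,\mu)} .
\end{equation}

Fix a smooth function $\kappa$ supported in $\{|\xi|<1/2\}$ with $\int\kappa^2=1$, and let $\varphi=\kappa^2$. Then $\varphi+|\nabla\varphi|\lesssim\sqrt\varphi$. Put
$$
a(S)=\int\varphi\,\nabla B_S,\qquad P(S)=-\int\varphi\,\nabla^2B_S\ge0,\qquad\beta(S)=\int_{|\xi|\le1/2}B_S .
$$
Integration by parts shows that all three quantities are $O(1)$, and that
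\begin{equation}\label{bv}
|a(S')-a(S)|+\|P(S')-P(S)\|\lesssim\beta(S')-\beta(S),\qquad S'\subset S.
\end{equation}

\begin{lem}\label{key}
Let $x\in S_0\subset S\subset E$ and $\beta(S_0)-\beta(S)\le\delta$. Consider a family of cubes $Q\in\cD(x)$, with points $z_Q\in Q^*$, such that
$$
S_0\subset S_{k+L}(x),\qquad S_Q:=S_{k+L}(z_Q)\subset S,\qquad\Delta_Q:=\beta(S_Q)-\beta(S)+1/N\le\delta .
$$
Put $a=a(S)$, $P=P(S)$, $e_Q=e_Q(x)$ and $s_Q=s_Q(x)$. Then for all real $\lambda_Q$ and $\Lambda=\sum\lambda_Qe_Q$,
$$
\Big|\sum\lambda_Q(s_Q-a\cdot e_Q)\Big|+|P\Lambda|\lesssim\sqrt\delta\,\Big(|\Lambda|_P+\sum|\lambda_Q|\sqrt{\Delta_Q}\Big).
$$
\end{lem}

\Pf Put $h(\xi)=\sum\lambda_Q(s_Q-e_Q\cdot\nabla B_S(\xi))$. Then
$$
\int h\varphi=\sum\lambda_Q(s_Q-a\cdot e_Q),\qquad\int h\nabla\varphi=-P\Lambda .
$$
So it suffices to estimate $\int|h|\sqrt\varphi$.

Let $\mu_0=\nu_{S_0}-\nu_S$, $\mu_Q=\nu_{S_Q}-\nu_S$, $D_0=B_{S_0}-B_S$ and $D_Q=B_{S_Q}-B_S$. By Lemma \ref{chord} and \eqref{der},
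$$
s_Q-e_Q\cdot\nabla B_S=e_Q\cdot\big(\Psi(\mu_0,\nu_S)+\Psi(\mu_Q,\nu_S)+\Psi(\mu_0,\mu_Q)\big)+O(1/N).
$$
The measure $\mu_0$ does not depend on $Q$. Hence \eqref{pyth} and \eqref{der} give
$$
|h|\lesssim\sqrt{D_0}\,|\Lambda|_\xi+\sum|\lambda_Q|\Big(\sqrt{D_Q}\,|e_Q|_\xi+\sqrt{D_0D_Q}+1/N\Big).
$$
Since $\int|\zeta|_\xi^2\varphi=|\zeta|_P^2$, the Cauchy--Schwarz inequality yields
$$
\int|h|\sqrt\varphi\lesssim\sqrt\delta\,|\Lambda|_P+\sum|\lambda_Q|\sqrt{\Delta_Q}\,\big(|e_Q|_P+\sqrt\delta\big).
$$
Apply this first to a single cube. We get $|e_Q|_P^2\lesssim|Pe_Q|\lesssim\sqrt\delta\,|e_Q|_P+\delta$, so $|e_Q|_P\lesssim\sqrt\delta$. The lemma follows. \bl

\medskip

{\bf Proof of the lower estimate in Theorem \ref{main}.} Put $\beta_j(y)=\beta(S_j(y))$; this is nondecreasing in $j$. For $Q\in\cD_k$, let $z_Q$ minimize $\beta_{k+L}$ on $Q^*$, and put
$$
w_Q=\beta_{k+L}(z_Q)-\min_{y\in Q^*}\beta_{k-M}(y)+1/N.
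$$
If $k=0$, add 1 to this weight. For $x,y\in Q^*$ we have $S_{k-M}(y)\subset S_{k-M-1}(x)$ and $S_{k+L}(z_Q)\subset S_{k-2}(x)$. The first inclusion gives $w_Q\le\beta_{k+L}(x)-\beta_{k-M-1}(x)+1/N$ for $k>0$. Thus $\sum_{\cD(x)}w_Q\lesssim M$, and it remains to prove that $\cE(x)\lesssim M$.

Fix $x$ and write $\beta_j=\beta_j(x)$. We choose integers $0=j_0<j_1<\cdots$, until they exceed $N$, so that $j_{m+1}-j_m\le M-2$ and
$$
\delta_m:=\beta_{j_{m+1}+L}-\beta_{j_m-2}+1/N\le2\gamma_m,\qquad\text{where}\quad\gamma_m:=\beta_{j_{m+1}-2}-\beta_{j_m-2}+1/N .
$$
To do this, apply \eqref{pig} to $G_i=\beta_{j_m-2+i(L+2)}-\beta_{j_m-2}+1/N$ and put $j_{m+1}=j_m+i(L+2)$.

Let $a_m=a(S_{j_m-2}(x))$ and $P_m=P(S_{j_m-2}(x))$. Put $\gamma_{-1}=1$, $a_{-1}=0$ and $P_{-1}=0$. Then
$$
\sum_m\gamma_m\lesssim1,\qquad|a_m-a_{m-1}|+\|P_m-P_{m-1}\|\lesssim\gamma_{m-1}.
$$
The second inclusion above shows that $w_Q\ge\gamma_{m-1}$ for all $Q\in\cD_{j_m}(x)$.

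Let $\mathcal B_m$ be the set of $Q\in\cD(x)$ with $j_m\le k<j_{m+1}$. In the definition of $\cE(x)$ we use only sequences $b_k$ that are constant for $j_m\le k<j_{m+1}$. Given numbers $\lambda_Q$, put $\Lambda_m=\sum_{\mathcal B_m}\lambda_Qe_Q$ and $Z_m=\sum_{i\ge m}\Lambda_i$. By \eqref{ls}, it suffices to show that
$$
\sum_m\gamma_{m-1}|Z_m|^2+\sum_Qw_Q\lambda_Q^2\le1\quad\Longrightarrow\quad\Big|\sum_Q\lambda_Qs_Q\Big|\lesssim\sqrt M .
$$

Lemma \ref{key} applies to $\mathcal B_m$ with $S=S_{j_m-2}(x)$, $S_0=S_{j_{m+1}+L}(x)$ and $\delta=\delta_m$. Indeed, $\Delta_Q\le\delta_m$ by the choice of $z_Q$. Also $\Delta_Q\le w_Q$, because $j_m-2\ge k-M$. Put
$$
r_m=\sum_{\mathcal B_m}\lambda_Q(s_Q-a_m\cdot e_Q),\qquad p_m^2=|\Lambda_m|_{P_m}^2+\Big(\sum_{\mathcal B_m}|\lambda_Q|\sqrt{w_Q}\Big)^2 .
$$
The lemma gives $|r_m|+|P_m\Lambda_m|\lesssim\sqrt{\gamma_m}\,p_m$. Now sum over $m$ the identity
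$$
|\Lambda_m|^2_{P_m}=|Z_m|_{P_m}^2-|Z_{m+1}|_{P_m}^2-2P_m\Lambda_m\cdot Z_{m+1}.
$$
Since $\mathcal B_m$ has $O(M)$ elements, we obtain
$$
\sum p_m^2\lesssim M+\sum\gamma_{m-1}|Z_m|^2+\sum p_m\sqrt{\gamma_m}\,|Z_{m+1}|\lesssim M+\Big(\sum p_m^2\Big)^{1/2}.
$$
Thus $\sum p_m^2\lesssim M$. Consequently,
$$
\Big|\sum\lambda_Qs_Q\Big|=\Big|\sum Z_m\cdot(a_m-a_{m-1})+\sum r_m\Big|\lesssim\sum\gamma_{m-1}|Z_m|+\sum\sqrt{\gamma_m}\,p_m\lesssim\sqrt M.\quad\blacksquare
$$

\section{\bf A linear filter}\label{Fi}

In this section and the next we assume that $\Gamma(f,E)<1$. By Lemma \ref{lip}, $\|f\|_{\Lip(E)}\lesssim1$. Adding $1/N$ to the weights of a suitable marking, we may assume that
$$
w_Q\ge1/N,\qquad\sum_{Q\in\cD(x)}w_Q\lesssim1,\qquad\cE(x)\le1 .
$$
Let $W_Q$ be the sum of the weights of $Q$ and of its ancestors of generation at least $\max(0,k-M)$. Then $W_Q\lesssim1$ and $\sum_{\cD(x)}W_Q\lesssim M$.

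The optimal vectors $b_k$ may be quite different at neighboring points. We shall replace them by predictions that neighbors share.

Translate the dyadic lattice by a vector $\omega\in[0,1)^n$, and call the resulting cubes {\it $\omega$-cubes}. Let $E_\omega$ be the set of those $x\in E$ which, for each $j=0,\dots,N$, lie at distance greater than $2^{-j-L}$ from the boundary of their $\omega$-cube of generation $j$. If $\omega$ is uniformly distributed, then
\begin{equation}\label{bad}
\mathbb P(x\notin E_\omega)\le2n(N+1)2^{-L}\le1/10 .
\end{equation}
For now we fix $\omega$.

\begin{lem}\label{filter}
There are functions $a_k:E\to\R^n$, nonnegative matrix functions $P_k$, and real functions $\beta_k$ on $E$, which vanish for $k<0$, do not depend on $k$ for $k\ge N$, and have the following properties.

{\rm(i)} For $k\ge0$, they are constant on each $\omega$-cube of generation $k+L$.

{\rm(ii)} $\beta_N\lesssim\min(M,N)$. For $0\le k\le N$, the increment $\beta_k(x)-\beta_{k-1}(x)$ dominates each of
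$$
|a_k(x)-a_{k-1}(x)|,\qquad\|P_k(x)-P_{k-1}(x)\|,\qquad\sum_{Q\in\cD_k,\ x\in2Q}W_Q .
$$
In particular, it is at least $1/N$.

{\rm(iii)} Let $x\in E$ and $j<j'\le j+M$. Let real numbers $\lambda_Q$ be given for the cubes with $x\in2Q$ and $j<k\le j'$, and put $\Lambda=\sum\lambda_Qe_Q$. Then, at the point $x$,
$$
\Big|\sum\lambda_Q(s_Q-a_j\cdot e_Q)\Big|+|P_j\Lambda|\lesssim\ell\sqrt{\beta_{j'}-\beta_j}\,\Big(|\Lambda|_{P_j}^2+\sum W_Q\lambda_Q^2\Big)^{1/2}.
$$
\end{lem}

\Pf In each $\omega$-cube that meets $E$ choose a point of $E$. Fix $x\in E$. For $0\le k\le N$, let $R_k$ be the $\omega$-cube of generation $k+L$ that contains $x$, and let $\tilde x_k$ be its chosen point. Put
$$
\cO_k=\{Q\in\cD_k:\ E\cap R_k\subset Q^*\},\qquad d_k=\min_{Q\in\cO_k}w_Q .
$$
The set $\cO_k$ is contained in $\cD_k(x)$, and it contains every $Q\in\cD_k$ with $x\in2Q$. For $Q\in\cO_k$, put $\tilde e_Q=e_Q(\tilde x_k)$ and $\tilde s_Q=s_Q(\tilde x_k)$. These differ from $e_Q(x)$ and $s_Q(x)$ by $O(N^{-2})$.

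Take independent standard Gaussian vectors $g_i\in\R^n$ and scalars $g_Q$. Define
$$
\mathbf b_k=\sum_{i=0}^k\sqrt{d_i}\,g_i,\qquad\mathbf s_Q=\tilde e_Q\cdot\mathbf b_k+\sqrt{w_Q}\,g_Q\quad(Q\in\cO_k).
$$
Condition on $\mathbf s_Q=\tilde s_Q$ for all $Q\in\cO_0\cup\dots\cup\cO_k$. Let $c_k$ be the cost of this observation, with $c_{-1}=0$. Let $a_k$ and $P_k$ be the conditional mean and covariance of $\mathbf b_k$. Put
$$
u_k=\trace(P_{k-1}+d_kI-P_k),\qquad\beta_k-\beta_{k-1}=c_k-c_{k-1}+u_k+\sum_{Q\in\cO_k}W_Q .
$$
Property (i) is clear from the construction.

The optimal sequence for $\cE(x)$ satisfies $|b_k|\lesssim1$. Using it in \eqref{ls}, we see that $c_N\lesssim1$. Also $\sum u_k\le n\sum d_k\lesssim1$. By Subsection 2.3, the matrix $P_{k-1}+d_kI-P_k$ is nonnegative, and $|a_k-a_{k-1}|^2\le u_k(c_k-c_{k-1})$. This proves (ii). It also shows that $a_k$ and $P_k$ are $O(1)$.

To prove (iii), we may assume that $j\ge-1$ and $j'\le N$. Condition on the observations up to generation $j$. Let $\mathbf s$ be the vector of observations of generations $j+1,\dots,j'$, and let $\Sigma$ be its covariance. Put $D={\rm Cov}(\mathbf b_{j'},\mathbf s)$ and $\tilde\Lambda=\sum\lambda_Q\tilde e_Q$.

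If $Q\in\cO_k$, then $x\in2Q'$ for every proper ancestor $Q'$ of $Q$. Hence $d_Q':=\sum_{j<i\le k}d_i\le W_Q$. It follows that
$$
|\Sigma^{1/2}\lambda|\lesssim|\tilde\Lambda|_{P_j}+\sum|\lambda_Q|\sqrt{W_Q},\qquad D\lambda=P_j\tilde\Lambda+\sum\lambda_Qd_Q'\tilde e_Q .
$$
The observation $\mathbf s$ has cost $c_{j'}-c_j$, and $\trace D\Sigma^{-1}D^*=\sum_{j<i\le j'}u_i$. Therefore
$$
\Big|\sum\lambda_Q(\tilde s_Q-a_j\cdot\tilde e_Q)\Big|+|D\lambda|\le2\sqrt{\beta_{j'}-\beta_j}\,|\Sigma^{1/2}\lambda| .
$$
We have $d'_Q\le\sqrt{(\beta_{j'}-\beta_j)W_Q}$, so $D\lambda$ can be replaced by $P_j\tilde\Lambda$. The tildes can be removed, since both $W_Q$ and $\beta_{j'}-\beta_j$ are at least $1/N$. Finally, there are $O(\ell^2)$ cubes, so $\sum|\lambda_Q|\sqrt{W_Q}\lesssim\ell\,(\sum W_Q\lambda_Q^2)^{1/2}$. \bl

\medskip

From now on all functions are restricted to $E_\omega$. We call a sequence of functions $v_k$ {\it coarse} if $v_k$ is constant on $2Q\cap E_\omega$ for each $Q\in\cD_k$. In this case all $v_j$ with $j\le k$ are constant on that set. Put $H=2L+1$ and
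$$
a_k^\circ=a_{k-H},\qquad P_k^\circ=P_{k-H},\qquad\beta_k^\circ=\beta_{k-H}.
$$
These three sequences are coarse. Indeed, any two points of $2Q\cap E_\omega$ lie in the same $\omega$-cube of generation $k-L-1$, provided this number is nonnegative.

For each $x\in E_\omega$ we divide the generations $0,\dots,N$ into {\it blocks} $[j_m,j_{m+1})$, which depend on $x$. Let $j_0=0$ and
$$
\theta_m=\beta^\circ_{j_m}(x),\qquad\delta_m=\beta_{j_{m+1}}(x)-\theta_m .
$$
To define $j_{m+1}$, apply \eqref{pig} to $G_i=\beta_{j_m+(i-1)H}(x)-\theta_m$ and put $j_{m+1}=j_m+iH$. Then
\begin{equation}\label{blocks}
j_{m+1}-j_m+H\le M,\qquad\delta_m\ge1/N,\qquad\tfrac12\delta_m\le\theta_{m+1}-\theta_m\le\delta_m .
\end{equation}

A cube $Q$ {\it belongs} to the $m$th block of $x$ if $x\in2Q$ and $j_m\le k<j_{m+1}$. For numbers $\lambda_Q$ indexed by these cubes, put $P=P^\circ_{j_m}(x)$, $\Lambda=\sum\lambda_Qe_Q(x)$ and
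$$
[\lambda]^2=|\Lambda|_P^2+\sum W_Q\lambda_Q^2 .
$$
By Lemma \ref{filter}(iii),
\begin{equation}\label{batch}
\Big|\sum\lambda_Q(s_Q-a^\circ_{j_m}\cdot e_Q)\Big|+|P\Lambda|\lesssim\ell\sqrt{\delta_m}\,[\lambda].
\end{equation}

\section{\bf The upper estimate}\label{Up}

Let $A$ have joint spectrum in $E_\omega$, and let $X=X^*$ satisfy $\|[A_j,X]\|\le1$ for all $j$. We identify a function $g$ with the operator $g(A)$, and regard operators as block matrices indexed by $E_\omega$. For $Q\in\cD_k$ put
$$
Y_k=2^{-k}(\chi_k\star X-\chi_{k+1}\star X),\qquad Y_Q=\tfrac12(\mathbf 1_QY_k+Y_k\mathbf 1_Q).
$$
The operator $Y_Q$ is self-adjoint and is supported in $2Q\times2Q$. By \eqref{sm}, $\|Y_Q\|\lesssim1$.

An {\it array} is a family $\sigma=(\sigma_Q)$ of real functions $\sigma_Q$ on $2Q\cap E_\omega$. Put
$$
R(\sigma)=\sum_Q\sigma_QY_Q .
$$
The matrix $\chi_{N+1}\star X$ is block diagonal. Hence, for the array $s=(s_Q)$,
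\begin{equation}\label{Rs}
[f,\chi_0\star X]=R(s)-R(s)^* .
\end{equation}

\begin{lem}\label{easy}
{\rm(i)} If $|\sigma_Q(x)|\le p_Q(x)q_Q$, then
$$
\|R(\sigma)\|\lesssim\max_x\Big(\sum_{2Q\ni x}p_Q(x)^2\Big)^{1/2}\max_y\Big(\sum_{2Q\ni y}q_Q^2\Big)^{1/2}.
$$
In particular, $|\sigma_Q|\le q_Q$ implies $\|R(\sigma)\|\lesssim\max_y\sum_{2Q\ni y}q_Q$.

{\rm(ii)} Let $v_k$ be a coarse $\R^n$-valued sequence with $v_{-1}=0$, and let $\sigma_Q=v_k\cdot e_Q$. Then
$$
\|R(\sigma)-R(\sigma)^*\|\lesssim\max_x\sum_{k=0}^N|v_k(x)-v_{k-1}(x)| .
$$
\end{lem}

\Pf For vectors $\phi$ and $\psi$ we have $|\langle R(\sigma)\phi,\psi\rangle|\lesssim\sum_Q\|q_Q\mathbf 1_{2Q}\phi\|\,\|p_Q\mathbf 1_{2Q}\psi\|$. This gives (i).

Put $T_k=\chi_k\star[A,X]$. This is an $n$-tuple of operators of norm $O(1)$, and $T_{N+1}=0$. Then
$$
R(\sigma)-R(\sigma)^*=\sum_{k=0}^Nv_k\cdot(T_k-T_{k+1})=\sum_{k=0}^N(v_k-v_{k-1})\cdot T_k .
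$$
By coarseness, $T_k$ commutes with $m_k=|v_k-v_{k-1}|^{1/2}$. So the bilinear form of the $k$th term is $O(\|m_k\phi\|\,\|m_k\psi\|)$. This gives (ii). \bl

\medskip

For an array $\sigma$ and the $m$th block of $x$, put
$$
\varkappa_m(x)=\max_{\lambda\ne0}\frac{\big|\sum\lambda_Q\sigma_Q(x)\big|}{[\lambda]},\qquad\|\sigma\|^2=\max_x\sum_m\varkappa_m(x)^2 .
$$
We say that $\sigma$ {\it lives on} an interval $I\subset\R$ if it vanishes on every block, of every point $x$, for which $[\theta_m,\theta_m+\delta_m]\not\subset I$. Let $\Theta$ be the least constant such that
$$
\|R(\sigma)\|\le\Theta\,|I|^{1/2}\|\sigma\|\qquad\text{whenever $\sigma$ lives on $I$}.
$$
It is finite, because arrays form a finite-dimensional space and $\delta_m\ge1/N$. We shall estimate $\Theta$ in terms of itself.

For $t>0$ and $P\ge0$ put $\Phi_t(P)=tP(P+t)^{-1}=t-t^2(P+t)^{-1}$. Then $0\le\Phi_t(P)\le t$, and $\|\Phi_t(P)-\Phi_t(P')\|\le\|P-P'\|$.

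Let $0<\eta\le1/2$, and let $U$ be an interval $[\alpha,\alpha+\eta t)$. Call a block {\it terminal} for $(t,U)$ if $\theta_m\in U$ and $\delta_m\ge2\eta t$. By \eqref{blocks}, each point has at most one terminal block.

\begin{lem}\label{term}
Let $\zeta$ be a unit vector. Define an array $\sigma^{t,U,\zeta}$ to be $\Phi_t(P^\circ_{j_m})\zeta\cdot e_Q$ on terminal blocks and $0$ on all other blocks. Then
$$
\|R(\sigma^{t,U,\zeta})\|\lesssim t\,(\ell^3+\Theta\eta\ell^2).
$$
\end{lem}

\Pf The sequence $v_k=\mathbf 1_U(\beta_k^\circ)\Phi_t(P_k^\circ)\zeta$ is coarse. By Lemma \ref{filter}(ii), its total variation is at most $3t$ at every point. Write
$$
v_k\cdot e_Q=\sigma^{t,U,\zeta}_Q+\sigma'_Q+\sigma''_Q .
$$
Here $\sigma'_Q=v_{j_m}\cdot e_Q$ on blocks with $\delta_m<2\eta t$ and $\sigma'_Q=0$ elsewhere, while $\sigma''_Q=(v_k-v_{j_m})\cdot e_Q$ on every block.

We have $|\sigma_Q''|\lesssim\sum_{k-M<i\le k}|v_i-v_{i-1}|$, and the right side is constant on $2Q$. So $\|R(\sigma'')\|\lesssim Mt$ by Lemma \ref{easy}(i).

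The array $\sigma'$ lives on an interval of length $3\eta t$. On a block where it is nonzero,
$$
\Big|\sum\lambda_Q\sigma_Q'\Big|=|\Phi_t(P)\Lambda\cdot\zeta|\le|P\Lambda|,
$$
so $\varkappa_m\lesssim\ell\sqrt{\delta_m}$ by \eqref{batch}. By \eqref{blocks}, the sum of these $\delta_m$ is at most $6\eta t$. Hence $\|R(\sigma')\|\lesssim\Theta\ell\eta t$.

Put $R=R(\sigma^{t,U,\zeta})$. The last two bounds and Lemma \ref{easy}(ii) give
\begin{equation}\label{anti}
\|R-R^*\|\lesssim t\,(\ell^2+\Theta\eta\ell).
\end{equation}

It remains to see that $R$ is nearly triangular. Let $\tau(y)$ be the least $k\ge0$ with $\beta_k^\circ(y)\ge\alpha+\eta t$. If there is no such $k\le N+M$, put $\tau(y)=N+M$. If the $m$th block of $x$ is terminal, then $j_m<\tau(x)\le j_{m+1}$.

Suppose that $R(x,y)\ne0$. Then $y\in2Q$ for some cube $Q$ of the terminal block of $x$. By coarseness, $\beta^\circ_{j_m}(y)=\theta_m\in U$. Hence $\tau(y)>j_m\ge\tau(x)-M$.

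Group the points according to the value of $G=\lfloor\tau/M\rfloor$. There are at most $N+2$ groups, and $R$ is supported where $G(y)\ge G(x)-1$. On the part $G(y)\ge G(x)+2$, the operator $R$ coincides with $R-R^*$. By triangular truncation, this part has norm $O(\ell\,\|R-R^*\|)$.

Three diagonals remain. The rows in one group involve at most $3M$ generations $k$, and each generation contributes an operator of norm $O(t)$. So each diagonal has norm $O(Mt)$. Together with \eqref{anti}, this proves the lemma. \bl

\begin{lem}\label{Theta}
$\Theta\lesssim\ell^9$.
\end{lem}

\Pf Let $\sigma$ live on $I$, with $\|\sigma\|\le1$. We only need to consider blocks with $[\theta_m,\theta_m+\delta_m]\subset I$. On such a block, represent $\sigma$ by an element $\lambda$ of the Hilbert space with norm $[\,\cdot\,]$:
$$
\sigma_Q=h\cdot e_Q+W_Q\lambda_Q,\qquad h=P\Lambda,\qquad[\lambda]=\varkappa_m .
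$$
By \eqref{batch}, $|h|\lesssim\ell\sqrt{\delta_m}\,\varkappa_m$.

Let $t$ run over the powers of 2 in $(\frac1{2N},\delta_m]$. Let $h_t$ be the component of $h$ in the spectral subspace of $P$ for $[t,2t)$; for the largest $t$, use $[t,\infty)$ instead. Then $|h_t|\lesssim\ell\sqrt t\,\varkappa_m$. For the largest $t$ this follows from the bound on $|h|$, and for the others from $|\Lambda|_P\le\varkappa_m$. Since $\Phi_t\ge t/2$ on $[t,\infty)$, we can write
$$
h_t=\Phi_t(P)g_{m,t},\qquad|g_{m,t}|\lesssim\ell\,t^{-1/2}\varkappa_m .
$$
The remaining component of $h$ corresponds to eigenvalues below $1/N$, so its norm is at most $\varkappa_m/\sqrt N$. Thus $\sigma=\sigma^0+\sum_t\sigma^t$, where
$$
|\sigma_Q^0|\lesssim\varkappa_m\sqrt{W_Q},\qquad\sigma_Q^t=\Phi_t(P)g_{m,t}\cdot e_Q .
$$
Only $O(\ell)$ values of $t$ occur, and all of them satisfy $t\le|I|$.

Consider $\sigma^0$ first. Call $Q$ {\it active} if it belongs to one of the blocks under consideration, for some point. For such a cube, $W_Q\le|I|$ by Lemma \ref{filter}(ii), and $\beta^\circ_k\in I$ on $2Q$. Fix $y$, and let $k_0\le k_1$ be the extreme generations of the active cubes with $y\in2Q$. The cubes of generation at most $k_1-H$ contribute at most $\beta^\circ_{k_1}(y)-\beta_{k_0}^\circ(y)\le|I|$ to the sum of the $W_Q$. The others contribute $O(H|I|)$. Apply Lemma \ref{easy}(i) with $p_Q$ a multiple of $\varkappa_m$, and with $q_Q=\sqrt{W_Q}$ for active $Q$ and $q_Q=0$ otherwise. We get
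$$
\|R(\sigma^0)\|\lesssim(MH|I|)^{1/2}\lesssim\ell^{2}|I|^{1/2}.
$$

Now fix $t$, and cover $I$ by $O(|I|/(\eta t))$ disjoint intervals $U$ of length $\eta t$. A block on which $\sigma^t\ne0$ has $\delta_m\ge t$. So it is terminal for $(t,U)$, where $U$ is the interval containing $\theta_m$. Let $\zeta_1,\dots,\zeta_n$ be the standard basis. Then
$$
R(\sigma^t)=\sum_U\sum_{i=1}^ng_{U,i}\,R(\sigma^{t,U,\zeta_i}),
$$
where $g_{U,i}(x)$ is the $i$th coordinate of $g_{m,t}$ for the terminal block of $x$, and is $0$ if this vector is not defined. At every point, $\sum_{U,i}g_{U,i}^2\lesssim\ell^2/t$. By the Cauchy--Schwarz inequality and Lemma \ref{term},
$$
\|R(\sigma^t)\|\lesssim\frac{\ell}{\sqrt t}\Big(\frac{|I|}{\eta t}\Big)^{1/2}t\,(\ell^3+\Theta\eta\ell^2).
$$
Summing over $t$, we obtain
$$
\Theta\lesssim\ell^5\eta^{-1/2}+\Theta\,\ell^4\eta^{1/2},
$$
with a constant independent of $\eta$. It remains to take $\eta^{1/2}$ to be a small multiple of $\ell^{-4}$. \bl

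\medskip

{\bf Proof of the upper estimate in Theorem \ref{main}.} On each block write
$$
s_Q=a_k^\circ\cdot e_Q+(a^\circ_{j_m}-a_k^\circ)\cdot e_Q+(s_Q-a^\circ_{j_m}\cdot e_Q),
$$
and substitute this into \eqref{Rs}.

The first array contributes $O(M)$, by Lemma \ref{easy}(ii). The second is $O(\beta_k^\circ-\beta^\circ_{k-M})$, so it contributes $O(M^2)$ by Lemma \ref{easy}(i). The third lives on an interval of length $O(M)$. By \eqref{batch} and \eqref{blocks}, its norm is $O(\ell\sqrt M)$. By Lemma \ref{Theta}, it contributes $O(\ell^{12})$.

We also have $\|X-\chi_0\star X\|\lesssim1$, and the oscillation of $f$ on $E$ is $O(1)$. Thus $\|[f,X]\|\lesssim\ell^{12}$. In other words, $\|f\|_{\OL(E_\omega)}\lesssim\ell^{12}$ for every $\omega$.

Finally, let $A$ have joint spectrum in $E$, let $\|[A_j,X]\|\le1$, and put $F=[f,X]$. Let $\Pi$ be the indicator of $E\setminus E_\omega$ for a random $\omega$, and put $p=\mathbb E\Pi$. By \eqref{bad}, $0\le p\le1/10$. We have
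$$
F=\mathbb E\big[(1-\Pi)F(1-\Pi)\big]+pF+Fp-\mathbb E[\Pi F\Pi].
$$
The first term is $O(\ell^{12})$, by the estimate on $E_\omega$ applied to the compression of $X$. Each of the other three terms has norm at most $\|F\|/10$; for the last one, use the Cauchy--Schwarz inequality. Hence $\|F\|\lesssim\ell^{12}$. \bl

\section{\bf Operator moduli of continuity and operator Lipschitzness}\label{Mo}

Let $\fF$ be a closed subset of $[0,1]^n$. Let $E_N$ be a maximal subset of $\fF$ whose points are at mutual distances $|x-y|_\infty\ge2^{-N}$. We write $\Gamma_N(f)=\Gamma(f,E_N)$, and denote by $\omega_f$ the ordinary modulus of continuity with respect to $|\cdot|_\infty$.

\begin{thm}\label{mod}
Let $f$ be a real continuous function on $\fF$, and let $\delta=2^{-N}$. Then
$$
\omega_f(\delta)+\frac{\delta\,\Gamma_N(f)}{(\log N)^2}\lesssim\Omega_f(\delta)\lesssim\omega_f(\delta)+\delta\,\Gamma_N(f)(\log N)^{12}.
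$$
\end{thm}

\Pf By Theorem \ref{main}, it suffices to show that
\begin{equation}\label{net}
\Omega_f(\delta)\asymp\omega_f(\delta)+\delta\|f\|_{\OL(E_N)} .
\end{equation}
This reduction to nets goes back to \cite{AP2} and \cite{AP3}.

Let $r:\fF\to E_N$ be a Borel map with $|r(x)-x|_\infty\le\delta$. Replacing $A$ and $B$ by $r(A)$ and $r(B)$, we get $\Omega_f(\delta)\le2\omega_f(\delta)+3\delta\|f\|_{\OL(E_N)}$.

Clearly $\omega_f\le\Omega_f$. Now let $A$ have spectrum in $E_N$, and let $X=X^*$ satisfy $\|[A_j,X]\|\le\delta$. Removing the diagonal blocks of $X$ does not change the commutators. After this, $\chi_N\star X=0$, and so $\|X\|\lesssim1$ by \eqref{sm}. Put $B=e^{{\rm i}\varepsilon X}Ae^{-{\rm i}\varepsilon X}$, where $\varepsilon>0$ is a small constant. Then $\|A_j-B_j\|\le\delta$, and Taylor's formula gives
$$
\Omega_f(\delta)\ge\varepsilon(1-\varepsilon\|X\|)\,\|[f(A),X]\|\gtrsim\|[f(A),X]\|.\quad\blacksquare
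$$

In particular, let $f$ be a Lipschitz function and $\gamma\ge0$. Then
$$
\Omega_f(\delta)\le\delta\,(\log(1/\delta))^{\gamma+o(1)}\quad\Longleftrightarrow\quad\Gamma_N(f)\le N^{\gamma+o(1)}.
$$

We turn to operator Lipschitz functions. Let $\fF=[0,1]^n$ and $E_N=2^{-N}\Z^n\cap\fF$. Take a real Schwartz function $V$ whose Fourier transform is supported in the unit ball and equals 1 near the origin. Put $V_j(x)=2^{jn}V(2^jx)$ and
$$
f^{[m]}=f*V_{2^m}-f*V_{2^{m-1}},\qquad N_m=(n+3)2^m,\qquad m\ge1 .
$$

\begin{thm}\label{OLthm}
Let $f$ be a real continuous function with compact support in $(0,1)^n$.

{\rm(i)} If $f$ is operator Lipschitz on $\R^n$, then $\sup_mm^{-2}\,\Gamma_{N_m}(f^{[m]})<\infty$.

{\rm(ii)} If $\sum_mm^{12}\,\Gamma_{N_m}(f^{[m]})<\infty$, then $f$ is operator Lipschitz on $\R^n$.
\end{thm}

For comparison, the Lipschitz seminorm gives the necessary condition $\sup_m\|f^{[m]}\|_{\Lip}<\infty$ and, through \cite{NP}, the sufficient condition $\sum_m2^m\|f^{[m]}\|_{\Lip}<\infty$. The gap between these two is exponential in $m$. In Theorem \ref{OLthm} it is polynomial.

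\medskip

\Pf By translation invariance, $\|f^{[m]}\|_{\OL(\R^n)}\lesssim\|f\|_{\OL(\R^n)}$. So (i) follows from Theorem \ref{main}.

Let $g$ be a real Schwartz function and $\varepsilon=2^{-N}\int|\xi|^2|\hat g(\xi)|\,d\xi$. We claim that
\begin{equation}\label{smooth}
\|g\|_{\OL(\fF)}\lesssim\|g\|_{\OL(E_N)}+\varepsilon .
\end{equation}
The right side dominates $\max_\fF|\nabla g|$, up to a constant. Let $A$ have spectrum in $\fF$, and let $\|[A_j,X]\|\le1$. Put $X'=\chi_N\star X$ and $X''=X-X'$.

By \eqref{sm}, $\|[A_i,[A_j,X']]\|\lesssim2^{-N}$. Hence
$$
[e^{{\rm i}\xi\cdot A},X']={\rm i}[\xi\cdot A,X']e^{{\rm i}\xi\cdot A}+O(2^{-N}|\xi|^2).
$$
Integrating against $\hat g$, we get $\|[g(A),X']\|\lesssim\max_\fF|\nabla g|+\varepsilon$.

Next, $\|X''\|\lesssim2^N$. With $r$ as in the previous proof, we therefore have $\|[r(A)_j,X'']\|\lesssim1$ and $\|[g(A)-g(r(A)),X'']\|\lesssim\max_\fF|\nabla g|$. This proves \eqref{smooth}.

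For $g=f^{[m]}$ and $N=N_m$ we have $\varepsilon\lesssim2^{-2^m}\|f\|_{L^1}$. The series $f=f*V_1+\sum_mf^{[m]}$ converges uniformly. Under the hypothesis of (ii), it follows from \eqref{smooth} and Theorem \ref{main} that $f$ is operator Lipschitz on $\fF$.

Finally, choose a smooth nondecreasing function $\pi:\R\to[0,1]$ that is constant near $\pm\infty$ and is the identity on $[\varepsilon',1-\varepsilon']$, where $\varepsilon'>0$ is small. Then $f(x)=f(\pi(x_1),\dots,\pi(x_n))$ on $\R^n$. Since $\pi\in B^1_{\infty,1}(\R)$ is operator Lipschitz, so is $f$. \bl

\section{\bf Convex functions}\label{Co}

A convex Lipschitz function of one variable is a superposition of translates of $|x|$ and a linear function. So for $n=1$ the next theorem follows from \cite{AP2}, with exponent 1, and that exponent cannot be lowered. In several variables no such representation is available in general.

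\begin{thm}\label{convex}
Let $f$ be a convex Lipschitz function on $\R^n$. Let $A$ and $B$ be $n$-tuples of commuting self-adjoint operators with joint spectra in a cube of side $d$, and let $\delta=\max_j\|A_j-B_j\|>0$. Then
$$
\|f(A)-f(B)\|\lesssim\|f\|_{\Lip}\,\delta\,\Big(\log\log\Big(16+\frac d\delta\Big)\Big)^{14}.
$$
\end{thm}

The theorem applies, for instance, to every norm on $\R^n$, to a maximum of affine functions with bounded slopes, and to the distance from a convex set.

By scaling and mollification, we may assume that the cube is $[0,1]^n$, that $f$ is smooth, and that $|\nabla f|\le1$. For $\delta>1/8$ the estimate is trivial. By Theorem \ref{mod}, it is therefore enough to prove that $\Gamma(f,E)\lesssim\ell^2$ for every set $E$ as in \S\,\ref{Ch}.

For $j\in\Z$, let $K_j(x)$ be the closed $1/N$-neighborhood of the convex hull of the set $\{\nabla f(y):|y-x|_\infty\le2^{-j}\}$.

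\begin{lem}\label{thin}
Let $k\le k'$ and $|z-z'|\lesssim2^{-k}$. Suppose that a convex body $K$ contains $K_{k+L}(z)$ and $K_{k'+L}(z')$, and that each of these two sets has volume at least $\frac9{10}\vol K$. Then
$$
2^k|(p-p')\cdot(z-z')|\lesssim1/N,\qquad p,p'\in K .
$$
\end{lem}

\Pf Put $e=2^k(z-z')$; we may assume that $e\ne0$. Since $\nabla f$ is monotone, $(p-p')\cdot e\ge-O(1/N)$ for $p\in K_{k+L}(z)$ and $p'\in K_{k'+L}(z')$. So the function $p\mapsto p\cdot e$ has oscillation $O(1/N)$ on the intersection of these two sets. This intersection has volume at least $\frac45\vol K$.

If $K$ has width $w$ in the direction of $e$, then its sections orthogonal to $e$ have $(n-1)$-dimensional volume at most $n\vol K/w$. To see this, inscribe two cones over the section. Hence $w|e|\lesssim1/N$. \bl

\medskip

{\bf Proof of Theorem \ref{convex}.} Put $\beta_j(x)=-10\log\vol K_j(x)$. This is nondecreasing in $j$, and its values lie in an interval of length $O(\ell)$. For $Q\in\cD_k$, let $z_Q$ minimize $\beta_{k+L}$ on $Q^*$. Call $Q$ {\it heavy} if $k=0$ or
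$$
\lfloor\beta_{k+L}(z_Q)\rfloor>\min_{y\in Q^*}\lfloor\beta_{k-3}(y)\rfloor,
$$
and {\it light} otherwise. Put $w_Q=1$ for heavy cubes and $w_Q=1/N$ for light ones.

If $Q\in\cD_k(x)$ is heavy and $k>0$, then $\lfloor\beta_{k+L}(x)\rfloor>\lfloor\beta_{k-4}(x)\rfloor$. So $\cD(x)$ contains $O(\ell^2)$ heavy cubes, and $\sum_{\cD(x)}w_Q\lesssim\ell^2$.

Fix $x$. Divide $\{0,\dots,N\}$ into maximal intervals on which $\lfloor\beta_{k-2}(x)\rfloor$ is constant. Let $J$ be one of them, and let $j$ be its first element. All cubes in $\cD_j(x)$ are heavy, since $K_{j+L}(z_Q)\subset K_{j-2}(x)$.

Put $K=K_{j-2}(x)$. If $Q\in\cD_k(x)$ is light and $k\in J$, then $K_{k+L}(z_Q)\subset K$ and $\beta_{k+L}(z_Q)<\beta_{j-2}(x)+1$. So $K_{k+L}(z_Q)$ has volume at least $\frac9{10}\vol K$.

Among these light cubes choose one of the largest generation, and let $z'$ be its marked point. For all $k\in J$ put
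$$
b_k=b=\int_0^1\nabla f\big(z'+t(x-z')\big)\,dt\in K .
$$
If there is no such light cube, put $b=0$. We have $f(x)-f(z')=b\cdot(x-z')$. For any of these light cubes $Q$, we also have $f(z')-f(z_Q)=p\cdot(z'-z_Q)$ with some $p\in K$. By Lemma \ref{thin},
$$
|s_Q(x)-b\cdot e_Q(x)|=2^k|(p-b)\cdot(z'-z_Q)|\lesssim1/N .
$$

The sequence $b_k$ is bounded, and it jumps only at generations in which all cubes of $\cD_k(x)$ are heavy. Thus each heavy cube contributes $O(1)$ to $\cE(x)$, and each light cube contributes $O(1/N)$. Hence $\cE(x)\lesssim\ell^2$, and so $\Gamma(f,E)\lesssim\ell^2$. \bl

\end{document}
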